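\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal decay for CCM]{Optimal dispersive decay for \\ continuum Calogero--Moser models of large mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solutions to the defocusing continuum Calogero--Moser model obey the dispersive estimate of the free Schr\"odinger equation, with the same constant, whatever their mass. For the focusing model, we prove dispersive decay for every mass below that of the ground state and determine the rate at which the best constant diverges at this threshold. In the same range, we obtain global Strichartz bounds and the exact rate of scattering for localized data. The proofs rest on a representation of the flow by Jost solutions, which we estimate non-perturbatively.
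\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of the continuum Calogero--Moser models
\begin{equation}\label{CCM}\tag{CCM}
i \tfrac{d}{dt} q = - q'' + 2i\sigma\, qC_+\big(|q|^2\big)',
\end{equation}
which are focusing for $\sigma=+1$ and defocusing for $\sigma=-1$. Solutions take values in the Hardy space $L^2_+(\R)$ of square-integrable functions with Fourier support in $[0,\infty)$, and $C_+$ is the orthogonal projection onto this space. The defocusing model arose in the theory of internal waves \cite{Pelinovsky} and the focusing one as a continuum limit of the Calogero--Moser particle system \cite{Abanov}.

Both equations conserve the mass $M(q)=\|q\|_{L^2}^2$, which is also their scaling-critical quantity. Both are completely integrable \cite{GL,KLV}, with Lax pair
\begin{equation}\label{LP}
L_q = -i\partial -\sigma qC_+\ol{q}, \qquad P_q = i\partial^2 + 2\sigma q\partial C_+\ol{q}.
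\end{equation}
Let $M_*=\infty$ in the defocusing case and $M_*=2\pi$ in the focusing case. The number $2\pi$ is the mass of the stationary solution $\sqrt2/(x+i)$.

\begin{theorem}[Global well-posedness, \cite{GL,KLV}]\label{T:GWP}
The equations \eqref{CCM} are globally well-posed in $\{q\in L^2_+(\R): M(q)<M_*\}$. Data in this set that belong to $H^\infty_+(\R)$ give rise to $H^\infty_+(\R)$ solutions.
\end{theorem}

The threshold cannot be raised in the focusing case; see \cite{HK,KKK}. Throughout the paper, $q(t)$ is the solution given by Theorem~\ref{T:GWP} and $q=q(0)$ is its initial data.

Qualitative scattering in $L^2$ has been established in several settings. Chen \cite{Chen} proved it for all defocusing solutions, by means of the G\'erard-type explicit formula \cite{Gerard,KLV}. Hadama \cite{Hadama} obtained scattering and Strichartz estimates for small mass and either sign, without using integrability. For the focusing model, soliton resolution was studied by Kim and Kwon \cite{KK} in a weighted energy space, and by Tian and Zhang \cite{TZ} under spectral hypotheses on the data. For pointwise decay and rates of convergence, the best result known to us is due to Killip, Laurens, Murphy, and Vi\c{s}an:

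\begin{theorem}[Small-mass decay and scattering, \cite{KLMV}]\label{T:KLMV}
Suppose $q\in L^2_+(\R)$ has sufficiently small mass. If $q\in L^1(\R)$, then $\|q(t)\|_{L^\infty}\lesssim |t|^{-\frac12}\|q\|_{L^1}$. If $xq\in L^2(\R)$, then there are $q^\pm\in L^2_+(\R)$ with $\|q(t)-e^{it\Delta}q^\pm\|_{L^2}=O(|t|^{-1})$ as $t\to\pm\infty$.
\end{theorem}

We remove the smallness hypothesis throughout the range of Theorem~\ref{T:GWP}, and we find the optimal dependence of the decay estimate on the mass. For $0<M<M_*$, let $A(M)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{decay}
\|q(t)\|_{L^\infty}\leq \frac{A(M)}{\sqrt{4\pi|t|}}\,\|q\|_{L^1}
\end{equation}
for all $t\neq0$ and all $q\in L^2_+(\R)\cap L^1(\R)$ with $M(q)\leq M$. With this normalization, the best constant for the linear Schr\"odinger equation equals one. We also set
\begin{equation}\label{K}
K(M):=\begin{cases} e^{M/4} &\text{in the defocusing case,}\\ \cot\bigl(\frac{2\pi-M}{8}\bigr) &\text{in the focusing case.}\end{cases}
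\end{equation}

\begin{theorem}[Optimal pointwise decay]\label{T:1}\leavevmode
\begin{itemize}
\item[(i)] In the defocusing case, $A(M)=1$ for every $M>0$. In particular, every solution with integrable initial data satisfies
\[
\|q(t)\|_{L^\infty}\leq (4\pi|t|)^{-\frac12}\|q\|_{L^1}\qtq{for all} t\neq 0.
\]
\item[(ii)] In the focusing case, $1<A(M)\leq K(M)$ for every $0<M<2\pi$. Moreover,
\begin{equation}\label{order}
A(M)\sim \frac{R}{\log(1+R)},\qtq{where} R:=\frac{2\pi}{2\pi-M}
\end{equation}
and the implicit constants are absolute.
\end{itemize}
\end{theorem}

Our second theorem gives spacetime bounds for arbitrary $L^2_+$ data below the threshold and describes the asymptotics of decaying data.

\begin{theorem}[Spacetime bounds and scattering]\label{T:2}
Let $q\in L^2_+(\R)$ have mass $0<M<M_*$, and write $K=K(M)$ and $A=A(M)$.
\begin{itemize}
\item[(i)] With no further assumption on $q$,
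\begin{equation}\label{Strichartz}
\|q(t)\|_{L^4_tL^\infty_x(\R\times\R)}^4\lesssim K^2M^2\qtq{and} \|q(t)\|_{L^6_{t,x}(\R\times\R)}^6\lesssim K^2M^3.
\end{equation}
If $q\in L^p(\R)$ for some $1\leq p\leq2$, then for all $t\neq0$,
\begin{equation}\label{Lp}
\|q(t)\|_{L^{p'}}\leq \Bigl(\tfrac{K^2}{4\pi|t|}\Bigr)^{\frac1p-\frac12}\|q\|_{L^p}.
\end{equation}
\item[(ii)] If $q\in L^1(\R)$, then there are bounded continuous functions $W^\pm$ such that
\[
\lim_{t\to\pm\infty}|t|^{\frac12}\bigl\|q(t,x)-(2it)^{-\frac12}e^{\frac{ix^2}{4t}}W^\pm(\tfrac{x}{2t})\bigr\|_{L^\infty_x}=0.
\]
\item[(iii)] If $xq\in L^2(\R)$, then there are $q^\pm\in L^2_+(\R)$, with $\wh{q^\pm}=W^\pm$, such that
\begin{equation}\label{rate}
\|q(t)-e^{it\Delta}q^\pm\|_{L^2}\leq A^2M^{\frac12}(1+A^2M)\,\|xq\|_{L^2}^2\,|t|^{-1}\qtq{for}\pm t>0.
\end{equation}
No such solution scatters faster:
\begin{equation}\label{lower rate}
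\liminf_{t\to\pm\infty}\,|t|\,\|q(t)-e^{it\Delta}q^\pm\|_{L^2}>0.
\end{equation}
\end{itemize}
\end{theorem}

The ground state shows that \eqref{Strichartz} fails at mass $2\pi$ in the focusing case. We do not claim that the dependence on $M$ in Theorem~\ref{T:2} is optimal.

In \cite{KLMV}, the resolvent of $x+2tL_q$ that appears in the explicit formula is expanded in a Born series, and this is what forces the mass to be small. We work directly on the real axis. Conjugation by $e^{i(y-a)^2/4t}$ turns $y-a+2tL_q$ into $2tL_u$, where $u(y)=e^{i(y-a)^2/4t}q(y)$. The potential $u$ no longer lies in the Hardy space, but it has the same modulus as $q$. We will show that for $t>0$,
\[
q(t,a)=(4\pi it)^{-\frac12}\int_\R u\,\ol{\phi_u}\,dy,
\]
where $\phi_u$ is the solution of $L_u\phi=0$ that equals one at $+\infty$. Jost solutions for Hardy-space potentials were constructed in \cite{FR,SWZ}. What we need are bounds on $\phi_u$, for general potentials, that depend only on the mass.

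These come from the observation that both $\rho'$ and $|D|\rho$, where $\rho=|\phi_u|^2$, are quadratic expressions in $\ol u\phi_u$ and its Hilbert transform. This yields the bound $\|\phi_u\|_{L^\infty}\leq K$, which already gives \eqref{decay} with constant $K$ and, by a $TT^*$ argument, \eqref{Strichartz}. To eliminate the mass from the defocusing estimate, we build a subharmonic function out of $\log\rho$. This step is in the spirit of the subharmonic-function proofs of sharp inequalities for the Hilbert transform, such as \cite{Pichorides}. The logarithm in \eqref{order} comes from a stability analysis of Wirtinger's inequality.

Once decay is known, \eqref{rate} follows by the method of \cite{KLMV}, which combines a conserved Galilean vector field with the approach of \cite{HN}. We include that argument in order to record the constant and to prove \eqref{lower rate}.

Section~\ref{S:notation} fixes notation and collects the results we quote. Section~\ref{S:Jost} contains the estimates for Jost solutions. In Section~\ref{S:Proof} we derive the representation formula and prove Theorems~\ref{T:1} and~\ref{T:2}.

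\section{Notation and preliminaries}\label{S:notation}

We write $\langle f,g\rangle=\int\ol f g$ and $\F f(\xi)=\wh f(\xi)=(2\pi)^{-1/2}\int e^{-i\xi x}f(x)\,dx$. The spaces $L^p_\pm$ consist of the $L^p$ functions with Fourier support in $\pm[0,\infty)$. A product of two $L^2_+$ functions lies in $L^1_+$, and every $L^1_+$ function has integral zero.

The Hilbert transform $Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy$ has symbol $-i\sgn\xi$. It is unitary and anti-selfadjoint on $L^2$, and $C_+=\frac12(1+iH)$. We set $|D|=H\partial$.

The free propagator has kernel $(4\pi it)^{-1/2}e^{i(x-y)^2/4t}$. Equivalently,
\begin{equation}\label{Dollard}
e^{it\Delta}=\M(t)\D(t)\F\M(t),
\end{equation}
where $[\M(t)f](x)=e^{ix^2/4t}f(x)$ and $[\D(t)f](x)=(2it)^{-1/2}f(\frac x{2t})$.

The map $q(t,x)\mapsto\ol{q(-t,-x)}$ preserves both \eqref{CCM} and $L^2_+$. It therefore suffices to treat positive times.

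We call $\psi$ \emph{regular} if $\psi\in H^\infty_+(\R)$ and $\langle x\rangle\psi\in L^2(\R)$. Apart from Theorem~\ref{T:GWP}, the following is all that we use about the flow.

\begin{proposition}[\cite{KLV,KLMV}]\label{P:U}
Let $q$ be regular with $M(q)<M_*$. For each $\psi\in L^2_+$, the equation $\frac{d}{dt}\psi(t)=P_{q(t)}\psi(t)$ has a unique solution $\psi(t)=U(t)\psi$ in $C_tL^2_+\cap C^1_tH^{-2}_+$ with $\psi(0)=\psi$. The operators $U(t)$ are unitary on $L^2_+$, preserve $H^\infty_+$, and map regular functions to regular functions. Moreover, $q(t)=U(t)q$, $L_{q(t)}U(t)=U(t)L_q$, and
\begin{equation}\label{Galilei}
(x-2tL_{q(t)})U(t)\psi=U(t)(x\psi)\qtq{for all regular}\psi.
\end{equation}
\end{proposition}

All assertions except \eqref{Galilei} are \cite[Proposition~2.3]{KLV}. The identity \eqref{Galilei} is \cite[(3.3)]{KLMV}. It needs no smallness: by the commutator relation $[x,P_q]=2L_q$ of \cite[Lemma~4.6]{KLV}, its two sides solve the same initial value problem.

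By uniqueness, $U(t)U(s)^*$ is the propagator at time $t-s$ associated with the regular initial data $q(s)$. In particular, $U(t)^*$ also preserves $H^\infty_+$.

\begin{lemma}\label{L:approx}
Let $q\in L^2_+\cap L^p$ with $1\leq p\leq 2$. There are regular functions $q_n$ with $M(q_n)=M(q)$ such that $q_n\to q$ in $L^2\cap L^p$. If $xq\in L^2$, then also $xq_n\to xq$ in $L^2$.
\end{lemma}

\begin{proof}
Choose $\beta$ and $\gamma$ with $\wh\beta\in C_c^\infty((0,\infty))$, $\beta(0)=1$, $\wh\gamma\in C^\infty_c(\R)$, and $\int\gamma=1$. Put $\gamma_n(x)=n\gamma(nx)$. The functions $\beta(x/n)(\gamma_n*q)(x)$ have Fourier transforms in $C_c^\infty((0,\infty))$ and converge in each of the required senses. It remains to multiply them by constants tending to one.
\end{proof}

\section{Estimates for Jost solutions}\label{S:Jost}

In this section $u$ is an arbitrary element of $L^2(\R)$ with $M=M(u)<M_*$; no condition is placed on its Fourier support. We consider the equation
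\begin{equation}\label{Jost}
\phi'=i\sigma\,uC_+(\ol u\phi).
\end{equation}
A \emph{solution} is an absolutely continuous function $\phi\in C([-\infty,\infty])$ that satisfies \eqref{Jost} almost everywhere. Given a solution, we always write
\[
\rho:=|\phi|^2\qtq{and} f:=\ol u\phi,\qtq{so that}|f|^2=\rho|u|^2.
\]

\begin{lemma}\label{L:identities}
Every solution satisfies $\rho(-\infty)=\rho(+\infty)=:\rho_\infty$ and
\begin{equation}\label{rho}
\rho'=-\sigma\Re(\ol f\,Hf),\qquad |D|\rho=\tfrac\sigma2\bigl(|f|^2-|Hf|^2\bigr).
\end{equation}
If $u\in L^1$, then also
\begin{equation}\label{virial}
2\pi\int|\rho-\rho_\infty|\leq\|f\|_{L^1}^2\qtq{and}2\pi\int(\rho-\rho_\infty)=\sigma\Bigl|\int f\Bigr|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho'=2\sigma\Re(i\ol fC_+f)$, which is the first identity in \eqref{rho}. As $H$ is anti-selfadjoint, $\int\rho'=0$.

The second identity in \eqref{rho} is a form of Cotlar's identity \cite{Cotlar}. Write $f=f_1+if_2$ with $f_j$ real. Then
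\[
\tfrac\sigma2\sum_{j=1}^2(f_j+iHf_j)^2=\tfrac\sigma2\bigl(|f|^2-|Hf|^2\bigr)-i\rho'
\]
belongs to $L^1_+$, so its real part equals $H\rho'$.

Finally, $\Re\langle f1_{(-\infty,a)},H(f1_{(-\infty,a)})\rangle=0$, and so
\[
\rho(a)-\rho_\infty=\frac\sigma\pi\Re\iint_{x<a<y}\frac{\ol{f(x)}f(y)}{y-x}\,dx\,dy.
\]
Integrating in $a$ cancels the denominator and gives \eqref{virial}.
\end{proof}

The second identity in \eqref{virial} is a relative of the normalization of eigenfunctions of $L_q$ found in \cite{GL}. Our first estimate is an inequality of Harnack type.

\begin{proposition}\label{P:Harnack}
Every solution satisfies $\|\phi\|_{L^\infty}\leq K(M)\,|\phi(+\infty)|$. In the defocusing case, we also have $|\phi|\geq K(M)^{-1}|\phi(+\infty)|$ everywhere.
\end{proposition}

\begin{proof}
\emph{The focusing case.} Fix $x_0\in\R$, let $\omega=\frac{2\pi-M}8$, and define
\[
\theta(x)=\omega-\tfrac\pi2+\tfrac12\int_{-\infty}^x|u|^2+2\omega\,1_{(x_0,\infty)}(x).
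\]
This function increases from $-(\frac\pi2-\omega)$ to $\frac\pi2-\omega$. By \eqref{rho}, almost everywhere on either side of $x_0$ we have
\[
(\rho\tan\theta)'\geq-|f|\,|Hf|\,|\tan\theta|+\tfrac12|f|^2(1+\tan^2\theta)\geq\tfrac12\bigl(|f|^2-|Hf|^2\bigr).
\]
The right-hand side has integral zero. Integrating over $(-\infty,x_0)$ and $(x_0,\infty)$ therefore yields
\[
2\rho_\infty\cot\omega\geq\rho(x_0)\bigl[\tan\theta(x_0+)-\tan\theta(x_0-)\bigr]\geq2\rho(x_0)\tan\omega.
\]
In the last step we used that $\sec^2$ is even and convex, so that its integral over an interval of length $2\omega$ is smallest when the interval is centered at zero. Thus $\rho(x_0)\leq\rho_\infty\cot^2\omega$.

\emph{The defocusing case.} Let $\rho(x,b)\geq0$ be the Poisson extension of $\rho$ to height $b>0$. Its derivatives $\partial_x\rho$ and $-\partial_b\rho$ are the Poisson extensions of the integrable functions $\rho'$ and $|D|\rho$. For $\eps>0$, set
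\[
\Phi(b)=\int\frac{-\partial_b\rho(x,b)}{\rho(x,b)+\eps}\,dx.
\]
Using $\partial_b^2\rho=-\partial_x^2\rho$ and integrating by parts, we find
\[
\Phi'(b)=\int\frac{|\nabla\rho|^2}{(\rho+\eps)^2}\,dx\geq0.
\]
As $|D|\rho$ has integral zero, its Poisson extension tends to zero in $L^1_x$ as $b\to\infty$. Hence $\Phi(\infty)=0$, and so $\Phi(0+)\leq0$. By \eqref{rho}, this says that
\[
\int\frac{|Hf|^2}{\rho+\eps}\leq\int\frac{|f|^2}{\rho+\eps}\leq M.
\]
As $|\rho'|\leq|f|\,|Hf|$, Cauchy--Schwarz shows that $\log(\rho+\eps)$ has total variation at most $M$. This function has the same limit at both ends of the line, so it stays within $M/2$ of that limit. Sending $\eps\to0$ gives $e^{-M/2}\rho_\infty\leq\rho\leq e^{M/2}\rho_\infty$.
\end{proof}

\begin{lemma}\label{L:exist}
There is a unique solution $\phi_u$ with $\phi_u(+\infty)=1$. If $u_n\to u$ in $L^2$, then
\begin{equation}\label{cts}
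\sup_{\xi\in\R}\,\bigl\|\phi_{e^{-i\xi y}u_n}-\phi_{e^{-i\xi y}u}\bigr\|_{L^\infty}\to0.
\end{equation}
\end{lemma}

\begin{proof}
We must solve $\phi=1+T\phi$, where $T\phi(x)=-i\sigma\int_x^\infty uC_+(\ol u\phi)$. Since
\begin{equation}\label{equi}
|T\phi(x)-T\phi(x')|\leq\|u\|_{L^2([x,x'])}\|u\|_{L^2}\|\phi\|_{L^\infty},
\end{equation}
the operator $T$ is compact on $C([-\infty,\infty])$. By Proposition~\ref{P:Harnack}, $1-T$ is injective. The Fredholm alternative now gives existence and uniqueness.

Suppose that $u_n\to u$ in $L^2$ and that $\xi_n\in\R$ converges to $\xi\in[-\infty,\infty]$. Then $\phi_n:=\phi_{e^{-i\xi_ny}u_n}$ satisfies $\phi_n'=i\sigma u_n\Pi_{\xi_n}(\ol{u_n}\phi_n)$, where $\Pi_\xi$ is the Fourier projection onto $(-\xi,\infty)$. By Proposition~\ref{P:Harnack} and \eqref{equi}, the sequence $\phi_n$ is precompact in $C([-\infty,\infty])$. As $\Pi_{\xi_n}\to\Pi_\xi$ strongly, every limit point satisfies $\phi'=i\sigma u\Pi_\xi(\ol u\phi)$ and $\phi(+\infty)=1$.

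This problem has only one solution. For finite $\xi$ this was shown above, and for $\xi=\pm\infty$ the equation is a linear ODE. Hence $\phi_n$ converges uniformly to a limit that depends only on $u$ and $\xi$. Applying this to both $u_n$ and the constant sequence $u$, and using the compactness of $[-\infty,\infty]$, we obtain \eqref{cts}.
\end{proof}

For $u\in L^1\cap L^2$ with $M(u)<M_*$, we define
\begin{equation}\label{F}
F(u):=\int u\,\ol{\phi_u}\,dy\qtq{and}\Lambda[u](\xi):=\tfrac1{\sqrt{2\pi}}F(e^{-i\xi y}u).
\end{equation}
Note that $F(e^{i\alpha}u)=e^{i\alpha}F(u)$ for $\alpha\in\R$. By Proposition~\ref{P:Harnack},
\begin{equation}\label{F easy}
|F(u)|\leq K(M)\|u\|_{L^1}.
\end{equation}
By Lemma~\ref{L:exist}, $F$ is continuous in the norm of $L^1\cap L^2$, and $\Lambda$ maps continuously from this norm into the space of bounded continuous functions. The next two propositions improve \eqref{F easy}.

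\begin{proposition}\label{P:defoc}
In the defocusing case, $|F(u)|\leq\|u\|_{L^1}$ for all $u\in L^1\cap L^2$.
\end{proposition}

\begin{proof}
By continuity, we may assume that $u\in C_c^\infty(\R)$. Bootstrapping in \eqref{Jost} shows that $\phi=\phi_u$ is smooth. By Lemma~\ref{L:identities} and Proposition~\ref{P:Harnack}, $\rho$ is positive and equals one outside a compact set. Thus $\eta:=-\log\rho$ belongs to $C_c^\infty(\R)$, and \eqref{virial} gives
\begin{equation}\label{F eta}
|F(u)|^2=2\pi\int(1-\rho)\leq2\pi\int\eta.
\end{equation}

We first bound the derivatives of $\eta$ in terms of $u$. Recall that
\[
|D|\eta(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\eta(x)-\eta(y)}{(x-y)^2}\,dy.
\]
As in \cite{CC}, the concavity inequality $\eta(x)-\eta(y)\leq\frac{\rho(y)-\rho(x)}{\rho(x)}$ yields $|D|\eta\leq-\rho^{-1}|D|\rho$. Writing $v=\rho^{-1/2}|Hf|$, we deduce from \eqref{rho} that
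\[
|D|\eta\leq\tfrac12\bigl(|u|^2-v^2\bigr)\qtq{and}|\eta'|\leq|u|\,v.
\]
The expression $s+\sqrt{s^2+r^2}$ is nondecreasing in both $s$ and $|r|$. Therefore
\begin{equation}\label{pointwise}
|D|\eta+\sqrt{(|D|\eta)^2+(\eta')^2}\leq\tfrac12\bigl(|u|^2-v^2\bigr)+\tfrac12\bigl(|u|^2+v^2\bigr)=|u|^2.
\end{equation}

Now consider the functions
\[
G(z)=-\frac1\pi\int\frac{\eta(y)}{(y-z)^2}\,dy\qtq{and}S(z)=\sqrt{|G(z)|+\Re G(z)}
\]
on the upper half-plane. The function $G$ is bounded and holomorphic, and it extends continuously to $\R$ with boundary values $|D|\eta-i\eta'$. So \eqref{pointwise} says that $S\leq|u|$ on $\R$.

On the open set where $S>0$, the function $G$ omits $(-\infty,0]$, and $S=\sqrt2\Re\sqrt G$ is harmonic there. At the zeros of $S$, the sub-mean-value property is trivial. Hence $S$ is a bounded subharmonic function, and so
\[
S(ib)\leq\frac1\pi\int\frac{b\,|u(y)|}{y^2+b^2}\,dy\leq\frac{\|u\|_{L^1}}{\pi b}\qtq{for all}b>0.
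\]
As $b\to\infty$, we have $b^2G(ib)\to\frac1\pi\int\eta$, which is nonnegative by \eqref{F eta}. Thus $b^2S(ib)^2\to\frac2\pi\int\eta$. We conclude that $2\pi\int\eta\leq\|u\|_{L^1}^2$, and the claim follows from \eqref{F eta}.
\end{proof}

\begin{proposition}\label{P:foc}
In the focusing case, let $0<M<2\pi$ and let $R$ be as in \eqref{order}. Every $u\in L^1\cap L^2$ of mass $M$ satisfies
\begin{equation}\label{F upper}
|F(u)|\lesssim\tfrac R{\log(1+R)}\|u\|_{L^1}.
\end{equation}
There is a function $u\in L^1\cap L^2$ of mass $M$ for which
\begin{equation}\label{F lower}
|F(u)|>\|u\|_{L^1}\qtq{and}|F(u)|\gtrsim\tfrac R{\log(1+R)}\|u\|_{L^1}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with \eqref{F upper}. By density, we may assume that $u$ is continuous and nowhere zero. Let $\lambda=\|\phi_u\|_{L^\infty}$, so that $\lambda\leq\cot\frac\pi{4R}\leq\frac4\pi R$ by Proposition~\ref{P:Harnack}. If $\lambda\leq4$, then \eqref{F upper} is immediate. Otherwise, put $\eps=1/\lambda$ and work with the solution $\phi=\eps\phi_u$, for which $\rho\leq1$ and $\rho_\infty=\eps^2$. As $|F(u)|=\lambda|\int f|$ and $\lambda/\log\lambda$ is increasing for $\lambda\geq4$, it suffices to show that
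\begin{equation}\label{goal}
\Bigl|\int f\Bigr|\log\tfrac1\eps\lesssim\|u\|_{L^1}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{Hf}
|Hf|\lesssim|u|+h\qtq{for some $h\geq0$ with}\|h\|_{L^2}\lesssim\eps^{\frac12}.
\end{equation}
The map $s(x)=\int_{-\infty}^x|u|^2$ is a $C^1$ diffeomorphism from $\R$ onto $(0,M)$. Define $k$ on $[0,2\pi]$ by $k(s(x))=|\phi(x)|-\eps$, and by $k=0$ outside $(0,M)$. By \eqref{rho}, we have $\bigl||\phi|'\bigr|\leq\frac12|u|\,|Hf|$ almost everywhere; that is,
\begin{equation}\label{k'}
2|k'(s(x))|\,|u(x)|\leq|Hf(x)|.
\end{equation}
Hence $k\in H^1_0(0,2\pi)$. By Wirtinger's inequality, \eqref{k'}, and $|k|\leq1$,
\begin{equation}\label{chain}
\|k\|_{L^2}^2\leq4\|k'\|_{L^2}^2\leq\|Hf\|_{L^2}^2=\|f\|_{L^2}^2=\int_0^M(k+\eps)^2\,ds\leq\|k\|_{L^2}^2+O(\eps).
\end{equation}
Each inequality in this chain is therefore an equality up to $O(\eps)$.

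For the first inequality, expanding $k$ in the basis $\sin(js/2)$, $j\geq1$, shows that $k=a\sin(s/2)+k_1$ with $|a|\lesssim1$ and $\|k_1'\|_{L^2}^2\lesssim\eps$. For the second, we use that $(\alpha-\beta)^2\leq\alpha^2-\beta^2$ when $\alpha\geq\beta\geq0$. It follows that the two sides of \eqref{k'} differ by $O(\eps^{1/2})$ in $L^2(\R)$. Together, these two facts give \eqref{Hf}.

\emph{Step 2.} Let $\eta=\rho-\eps^2$ and $Z=\eta+iH\eta$. By \eqref{virial} and $|\eta|\leq1$, we have $Z\in L^2_+$ with $\|Z\|_{L^2}\lesssim\|u\|_{L^1}$. By \eqref{rho}, $\|(H\eta)'\|_{L^1}\leq\|f\|_{L^2}^2\leq2\pi$, and so $\|Z\|_{L^\infty}\lesssim1$.

Put $\delta=\eps^{1/2}$. As $\eta\geq-\eps^2\geq-\delta/2$, we have $\Re(1+Z/\delta)\geq\frac12$ in the upper half-plane. Consequently $|\log(1+Z/\delta)|\leq2|Z|/\delta$ there, and $\log(1+Z/\delta)\in L^2_+$. Its real part $\ell=\log|1+Z/\delta|$ thus satisfies
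\[
\|H\ell\|_{L^\infty}\leq\tfrac\pi2\qtq{and}\|H\ell\|_{L^2}\lesssim\delta^{-1}\|u\|_{L^1}.
\]
Combining these bounds with \eqref{Hf}, we get
\[
\Bigl|\int f\ell\Bigr|=\Bigl|\int Hf\,H\ell\Bigr|\lesssim\|u\|_{L^1}+\eps^{\frac12}\delta^{-1}\|u\|_{L^1}\lesssim\|u\|_{L^1}.
\]
On the other hand, $\ell-\log\frac1\delta=\log|\delta+Z|$ and $\rho\leq|\delta+Z|\lesssim1$. So wherever $f\neq0$,
\[
|f|\,\bigl|\ell-\log\tfrac1\delta\bigr|\lesssim|u|\sqrt\rho\,\bigl(1+\log\tfrac1\rho\bigr)\lesssim|u|.
\]
The last two displays prove \eqref{goal}, and hence \eqref{F upper}.

For \eqref{F lower}, let $c=\sqrt{2(R^2-1)}$ and define
\[
f=\frac c{1+y^2},\qquad\rho=\frac{R^2+y^2}{1+y^2},\qquad\phi=\sqrt\rho\,\exp\Bigl(-i\int_y^\infty\frac{f^2}{2\rho}\Bigr),\qquad u=\frac{f\phi}\rho.
\]
Then $\ol u\phi=f$. Since $Hf=yf$, we have $\rho'=-fHf$, and so $\phi'/\phi=\frac{if}{2\rho}(f+iHf)$. This is \eqref{Jost} with $\sigma=1$. Moreover,
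\[
M(u)=\int\frac{c^2\,dy}{(1+y^2)(R^2+y^2)}=\frac{\pi c^2}{R(R+1)}=M.
\]
Thus $\phi=\phi_u$ and $F(u)=\int f=\pi c$. As $\rho>1$, we have $\|u\|_{L^1}<F(u)$. Finally,
\[
\|u\|_{L^1}=\int\frac{c\,dy}{\sqrt{(1+y^2)(R^2+y^2)}}\leq\frac{2c}R\int_0^R\frac{dy}{\sqrt{1+y^2}}+2c\int_R^\infty\frac{dy}{y^2}\lesssim\frac{c\log(1+R)}R,
\]
which completes the proof of \eqref{F lower}.
\end{proof}

\section{Dispersive decay and scattering}\label{S:Proof}

For regular initial data, we extend $U(t)$ to a unitary operator on all of $L^2(\R)$ by
\[
\U(t):=U(t)C_++e^{it\Delta}(1-C_+).
\]
The next proposition identifies its integral kernel. It is a version of the explicit formula on the real axis. Step~1 of the proof adapts the derivation of that formula in \cite{KLV}.

\begin{proposition}\label{P:kernel}
Let $q$ be regular with $M(q)<M_*$, and let $t>0$. For every Schwartz function $\psi$ and every $a\in\R$,
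\begin{equation}\label{kernel}
[\U(t)\psi](a)=(4\pi it)^{-\frac12}\int E\,\ol{\phi_{Eq}}\,\psi\,dy,\qtq{where}E(y):=e^{\frac{i(y-a)^2}{4t}}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi_+=C_+\psi$, $\psi_-=\psi-\psi_+$, $\Psi=U(t)\psi_+$, and $c=\Psi(a)$. For $b>0$, let $\chi_b(y)=(1-iy/b)^{-1}$, which belongs to $H^\infty_+$.

\emph{Step 1.} The function
\[
w(y)=\frac{\Psi(y)-c}{y-a}=\int_0^1\Psi'\bigl(a+\tau(y-a)\bigr)\,d\tau
\]
lies in $H^\infty_+$, and hence so does $v:=U(t)^*w$. We claim that
\begin{equation}\label{v}
(y-a+2tL_q)v=\psi_+-c.
\end{equation}
If $\zeta$ is regular, then Proposition~\ref{P:U} gives $U(t)(y+2tL_q)\zeta=yU(t)\zeta$. It also gives $U(t)\zeta\in L^1_+$, so that $\int U(t)\zeta=0$. Thus
\[
\langle(y-a+2tL_q)\zeta,v\rangle=\int\ol{U(t)\zeta}\,(\Psi-c)\,dy=\langle\zeta,\psi_+\rangle.
\]
It follows that $(y-a+2tL_q)v-\psi_+$ has Fourier support in $\{0\}$. As this function lies in $\langle y\rangle L^2$, it is a constant, say $-\tilde c$.

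To identify $\tilde c$, note that $(y-a)v+\tilde c\in L^2_+$, so its holomorphic extension tends to zero along the imaginary axis. By Cauchy's formula,
\[
\langle\chi_b,v\rangle=2\pi b\,v(ib)\to2\pi i\tilde c\qtq{as}b\to\infty.
\]
In the same way, $\langle\chi_b,w\rangle\to2\pi ic$. Since $C_+\ol{q(s)}=0$, we have
\[
P_{q(s)}\chi_b=i\chi_b''+2\sigma q(s)\,C_+\bigl[\ol{q(s)}(\chi_b-1)\bigr]'.
\]
As $b\to\infty$, this tends to zero in $L^2$, boundedly for $s\in[0,t]$. Therefore
\[
\|U(t)\chi_b-\chi_b\|_{L^2}\leq\int_0^t\|P_{q(s)}\chi_b\|_{L^2}\,ds\to0.
\]
As $\langle\chi_b,v\rangle=\langle U(t)\chi_b,w\rangle$, we get $\tilde c=c$. This proves \eqref{v}.

\emph{Step 2.} Let $u=Eq$, $\phi=\phi_u$, and $V=Ev$. Then \eqref{v} reads
\[
V'=i\sigma uC_+(\ol uV)+\tfrac i{2t}E(\psi_+-c).
\]
Together with \eqref{Jost}, this gives
\[
(\ol\phi V)'=\tfrac i{2t}E\ol\phi\,(\psi_+-c)+i\sigma\bigl[u\ol\phi\,C_+(\ol uV)-\ol{C_+(\ol u\phi)}\,\ol uV\bigr].
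\]
The term in square brackets is integrable, and its integral vanishes because $C_+$ is selfadjoint. We integrate the identity against $m_b:=\ol{\chi_b}^{\,2}\in L^1_-$. Since $m_b\to1$ boundedly, $\|m_b'\|_{L^2}\to0$, and $\ol\phi V\in L^2$, we obtain
\begin{equation}\label{plus}
\lim_{b\to\infty}\int E\ol\phi\,m_b(\psi_+-c)\,dy=0.
\end{equation}

\emph{Step 3.} We next show that
\begin{equation}\label{minus}
\int E\ol\phi\,h\,dy=\int Eh\,dy\qtq{for all}h\in L^1\cap L^2_-.
\end{equation}
Indeed, $\phi'=i\sigma E\Gamma$ with $\Gamma=qC_+(\ol u\phi)\in L^1\cap L^2_+$. As $\phi(+\infty)=1$, Fubini's theorem gives
\[
\int\ol E(\phi-1)\ol h\,dy=-i\sigma\int_0^\infty e^{\frac{i(s^2-2as)}{4t}}\int e^{\frac{iys}{2t}}\Gamma(y+s)\,\ol{h(y)}\,dy\,ds.
\]
Because $s/t>0$, the inner integrand is a product of two $L^2_+$ functions, so the inner integral vanishes. This proves \eqref{minus}.

We apply \eqref{minus} with $h=m_b(\psi_-+c)$. As $b\to\infty$, we have $m_b\psi_-\to\psi_-$ in $H^1$. We also have $[e^{it\Delta}m_b](a)\to1$, because $m_b(y)=m_1(y/b)$ with $\wh{m_1}\in L^1$ and $m_1(0)=1$. Hence
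\[
\lim_{b\to\infty}\int E\ol\phi\,m_b(\psi_-+c)\,dy=(4\pi it)^{\frac12}\bigl([e^{it\Delta}\psi_-](a)+c\bigr)=(4\pi it)^{\frac12}[\U(t)\psi](a).
\]
Adding \eqref{plus} and using dominated convergence, we arrive at \eqref{kernel}.
\end{proof}

By Proposition~\ref{P:Harnack} and density, \eqref{kernel} holds for all $\psi\in L^1\cap L^2$ and almost every $a$. Taking $\psi=q$ and recalling \eqref{F}, we obtain a nonlinear analogue of \eqref{Dollard}:
\begin{equation}\label{NL Dollard}
q(t)=\M(t)\D(t)\Lambda[\M(t)q]\qtq{for}t>0.
\end{equation}
This formula holds for every $q\in L^2_+\cap L^1$ with $M(q)<M_*$. Indeed, along the approximations of Lemma~\ref{L:approx}, the left-hand side converges in $L^2$ by Theorem~\ref{T:GWP}, and the right-hand side converges uniformly by the continuity of $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{T:1}]
We first show that in both cases,
\begin{equation}\label{A}
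A(M)=\sup\Bigl\{\frac{|F(u)|}{\|u\|_{L^1}}:\ 0\neq u\in L^1\cap L^2,\ M(u)\leq M\Bigr\}.
\end{equation}
That $A(M)$ is at most this supremum follows from \eqref{NL Dollard} and time reversal.

For the converse, we may assume by density and the continuity of $F$ that $u=e^{iy^2/4}p$ with $\wh p\in C_c^\infty(\R)$. For large $\xi$, the function $q=e^{i\xi y}p$ is regular, and $|q|=|u|$. By \eqref{NL Dollard}, the continuous function $q(1,\cdot)$ satisfies $|q(1,2\xi)|=(4\pi)^{-1/2}|F(u)|$. Thus $|F(u)|\leq A(M)\|u\|_{L^1}$, which proves \eqref{A}.

In the defocusing case, Proposition~\ref{P:defoc} now gives $A(M)\leq1$. For a fixed nonzero $u\geq0$, Lemma~\ref{L:exist} shows that $F(\eps u)/\|\eps u\|_{L^1}\to1$ as $\eps\downarrow0$. Hence $A(M)=1$.

Part (ii) follows from \eqref{A}, \eqref{F easy}, and Proposition~\ref{P:foc}, since $K(M)$ and $R/\log(1+R)$ both increase with $M$.
\end{proof}

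\begin{proof}[Proof of Theorem~\ref{T:2}(i)]
By Lemma~\ref{L:approx}, Theorem~\ref{T:GWP}, and Fatou's lemma, we may assume that $q$ is regular. For $t>s$, we apply Propositions~\ref{P:kernel} and~\ref{P:Harnack} to the initial data $q(s)$, which is regular and has mass $M$. This gives
\begin{equation}\label{UU}
\|\U(t)\U(s)^*\|_{L^1\to L^\infty}\leq K\,(4\pi|t-s|)^{-\frac12}.
\end{equation}
Taking adjoints, we see that \eqref{UU} also holds for $t<s$. As $\U(t)$ is unitary and $q(t)=\U(t)q$, the Riesz--Thorin theorem yields \eqref{Lp}.

For \eqref{Strichartz}, we use the standard $TT^*$ argument \cite{GV}. By \eqref{UU} and the Hardy--Littlewood--Sobolev inequality, any test function $G$ satisfies
\[
\Bigl\|\int\U(s)^*G(s)\,ds\Bigr\|_{L^2}^2\lesssim K\iint\frac{\|G(t)\|_{L^1}\|G(s)\|_{L^1}}{|t-s|^{1/2}}\,ds\,dt\lesssim K\|G\|_{L^{4/3}_tL^1_x}^2.
\]
By duality, $\|\U(t)q\|_{L^4_tL^\infty_x}\lesssim K^{1/2}\|q\|_{L^2}$, which is the first bound in \eqref{Strichartz}. The second follows from $\|q(t)\|_{L^6}^6\leq M\|q(t)\|_{L^\infty}^4$.
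\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}(ii)]
As $t\to+\infty$, we have $\M(t)q\to q$ in $L^1\cap L^2$, and hence $\Lambda[\M(t)q]\to\Lambda[q]$ uniformly. By \eqref{NL Dollard}, the claim holds with $W^+=\Lambda[q]$. Negative times follow by time reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}(iii)]
For $t>0$, define $g(t)$ by $q(t)=\M(t)\D(t)g(t)$. Then
\begin{equation}\label{g}
g(t)=\F\M(t)e^{-it\Delta}q(t)=\Lambda[\M(t)q].
\end{equation}
Cauchy--Schwarz gives $\|q\|_{L^1}^2\leq2\pi\|q\|_{L^2}\|xq\|_{L^2}$, so by \eqref{decay},
\begin{equation}\label{g infty}
\|g(t)\|_{L^\infty}^2\leq A^2M^{\frac12}\|xq\|_{L^2}.
\end{equation}

Suppose first that $q$ is regular. We have
\[
(x-2tL_{q(t)})q(t)=\M(t)\D(t)\bigl[ig'(t)+\sigma g(t)C_+(|g(t)|^2)\bigr].
\]
By \eqref{Galilei}, the left-hand side has $L^2$ norm $\|xq\|_{L^2}$. Using \eqref{g infty}, we obtain
\begin{equation}\label{g'}
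\|g'(t)\|_{L^2}\leq(1+A^2M)\|xq\|_{L^2}.
\end{equation}
Let $N(g):=gC_+(|g|^2)'$. From \eqref{CCM} and \eqref{Dollard},
\[
\tfrac d{dt}e^{-it\Delta}q(t)=\tfrac\sigma{2t^2}\,\M(t)^{-1}\F^{-1}N(g(t)).
\]
Thus, for $\zeta\in L^2$ and $0<t<T$,
\begin{equation}\label{Duhamel}
\bigl\langle\zeta,e^{-iT\Delta}q(T)-e^{-it\Delta}q(t)\bigr\rangle=\frac\sigma2\int_t^T\bigl\langle\F\M(s)\zeta,N(g(s))\bigr\rangle\,\frac{ds}{s^2}.
\end{equation}

We now record a continuity property of $N$. If $g_n\to g$ in $L^2$ and $g_n$ is bounded in $H^1$, then $g_n\to g$ uniformly and $(|g_n|^2)'\rightharpoonup(|g|^2)'$ in $L^2$. Hence $N(g_n)\rightharpoonup N(g)$ in $L^2$. By Lemma~\ref{L:approx} and Theorem~\ref{T:GWP}, it follows that \eqref{g'} and \eqref{Duhamel} hold whenever $xq\in L^2$.

By \eqref{g infty} and \eqref{g'},
\[
\|N(g(s))\|_{L^2}\leq2\|g(s)\|_{L^\infty}^2\|g'(s)\|_{L^2}\leq2A^2M^{\frac12}(1+A^2M)\|xq\|_{L^2}^2.
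\]
So \eqref{Duhamel} shows that $e^{-it\Delta}q(t)$ converges in $L^2$ to some $q^+\in L^2_+$ and that \eqref{rate} holds. By \eqref{g}, $g(t)\to\wh{q^+}$ in $L^2$ and $\wh{q^+}=\Lambda[q]=W^+$.

It remains to prove \eqref{lower rate}. By \eqref{g'} and the continuity property above, $W^+\in H^1$ and $N(g(s))\rightharpoonup N(W^+)$ as $s\to\infty$. Sending $T\to\infty$ and then $t\to\infty$ in \eqref{Duhamel}, we find that
\[
t\bigl[q^+-e^{-it\Delta}q(t)\bigr]\rightharpoonup\tfrac\sigma2\F^{-1}N(W^+)\quad\text{weakly in $L^2$.}
\]
The lower limit in \eqref{lower rate} is therefore at least $\frac12\|N(W^+)\|_{L^2}$.

Since $\|W^+\|_{L^2}^2=M>0$, the real-valued function $(|W^+|^2)'$ is not identically zero. Hence $C_+(|W^+|^2)'$ is a nonzero element of $L^2_+$, and such a function is nonzero almost everywhere. Thus $N(W^+)\neq0$. Time reversal gives the corresponding statements as $t\to-\infty$.
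\end{proof}

\begin{thebibliography}{99}

\bibitem{Abanov} A.~G. Abanov, E.~Bettelheim, and P.~Wiegmann, \emph{Integrable hydrodynamics of Calogero--Sutherland model: bidirectional Benjamin--Ono equation}. J. Phys. A \textbf{42} (2009), 135201.

\bibitem{Chen} X.~Chen, \emph{Scattering of the defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation}. Preprint arXiv:2511.06432.

\bibitem{CC} A.~C\'ordoba and D.~C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}. Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 15316--15317.

\bibitem{Cotlar} M.~Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}. Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem{FR} R.~L. Frank and L.~Read, \emph{Jost solutions and direct scattering for the continuum Calogero--Moser equation}. Preprint arXiv:2510.11403.

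\bibitem{Gerard} P.~G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}. Tunis. J. Math. \textbf{5} (2023), 593--603.

\bibitem{GL} P.~G\'erard and E.~Lenzmann, \emph{The Calogero--Moser derivative nonlinear Schr\"odinger equation}. Comm. Pure Appl. Math. \textbf{77} (2024), 4008--4062.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Smoothing properties and retarded estimates for some dispersive evolution equations}. Comm. Math. Phys. \textbf{144} (1992), 163--188.

\bibitem{Hadama} S.~Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}. Preprint arXiv:2608.01138.

\bibitem{HN} N.~Hayashi and P.~I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}. Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{HK} J.~Hogan and M.~Kowalski, \emph{Turbulent threshold for continuum Calogero--Moser models}. Pure Appl. Anal. \textbf{6} (2024); arXiv:2401.16609.

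\bibitem{KLMV} R.~Killip, T.~Laurens, J.~Murphy, and M.~Vi\c{s}an, \emph{Dispersive decay and scattering for continuum Calogero--Moser models}. Preprint arXiv:2609.12985.

\bibitem{KLV} R.~Killip, T.~Laurens, and M.~Vi\c{s}an, \emph{Scaling-critical well-posedness for continuum Calogero--Moser models on the line}. Commun. Am. Math. Soc. \textbf{5} (2025); arXiv:2311.12334.

\bibitem{KKK} K.~Kim, T.~Kim, and S.~Kwon, \emph{Construction of smooth chiral finite-time blow-up solutions to Calogero--Moser derivative nonlinear Schr\"odinger equation}. To appear in Mem. Amer. Math. Soc.

\bibitem{KK} T.~Kim and S.~Kwon, \emph{Soliton resolution for Calogero--Moser derivative nonlinear Schr\"odinger equation}. Preprint arXiv:2408.12843.

\bibitem{Pelinovsky} D.~Pelinovsky, \emph{Intermediate nonlinear Schr\"odinger equation for internal waves in a fluid of finite depth}. Phys. Lett. A \textbf{197} (1995), 401--406.

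\bibitem{Pichorides} S.~K. Pichorides, \emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}. Studia Math. \textbf{44} (1972), 165--179.

\bibitem{SWZ} R.~Sun, D.-S. Wang, and Y.~Zhao, \emph{On the direct scattering theory for the Calogero--Moser derivative nonlinear Schr\"odinger equation}. Preprint arXiv:2607.11123.

\bibitem{TZ} S.-F. Tian and T.~Zhang, \emph{Soliton resolution conjecture for the Calogero--Moser derivative nonlinear Schr\"odinger equation in the scaling-critical space}. Preprint arXiv:2609.39471.

\end{thebibliography}

\end{document}
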